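\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}

\title{A short proof that $1-\cos x_N$ is the only nonnegative solution\\
of the Dirichlet problem for $-\Delta u=u-1$ in a half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Farina and Soave proved that, for $N=2,3$, the function $1-\cos x_N$ is the only
nonnegative solution of $-\Delta u=u-1$ in $\R^N_+$ that vanishes on the boundary
and is bounded on strips. We prove this in a few lines from a single integral
identity. One further page removes both the restriction on the dimension and the
boundedness assumption, which gives an elementary proof of the theorem of
Cort\'azar, Elgueta and Garc\'ia-Meli\'an. We use only integration by parts and
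textbook properties of harmonic and subharmonic functions.
\end{abstract}

\section{Introduction}

Let $N=n+1\ge2$, and write the points of $H=\R^N_+$ as $(x,t)$ with $x\in\R^n$ and
$t=x_N>0$. We consider solutions $u\in C^2(\overline H)$ of
\begin{equation}\label{P}
-\Delta u=u-1\ \text{ in }H,\qquad u\ge0\ \text{ in }H,\qquad u(x,0)=0 .
\end{equation}
We say that $u$ is \emph{bounded on strips} if it is bounded on $\R^n\times[0,T]$
for every $T>0$. The main theorem of Farina and Soave is the following.

\begin{theorem}[{\cite[Theorem 1.1]{FS}}]\label{main}
Let $N=2$ or $3$. If $u$ solves \eqref{P} and is bounded on strips, then
$u=1-\cos t$.
\end{theorem}

The problem comes from Berestycki, Caffarelli and Nirenberg \cite{BCN}, who showed
that \eqref{P} has no positive bounded solution when $N\le3$. The best known result
is due to Farina and Sciunzi \cite{FSc} for $N=2$, and to Cort\'azar, Elgueta and
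Garc\'ia-Meli\'an \cite{CEG} for $N\ge3$; see \cite[Theorem D]{BF}.

\begin{theorem}[\cite{FSc,CEG}]\label{all}
Let $N\ge2$. If $u$ solves \eqref{P}, then $u=1-\cos t$.
\end{theorem}

\paragraph{Earlier proofs.}
Farina and Soave expand $u$ in a Fourier series on $0<t<2\pi$ and derive an equation
for every coefficient. They treat the two coefficients of frequency one with
Liouville's theorem for subharmonic functions. They remove the higher coefficients
with a second Liouville theorem, proved by an energy estimate and an iteration lemma.
They then identify the remaining coefficients and induct over successive strips.

The papers \cite{FSc,CEG} obtain Theorem~\ref{all} within a monotonicity theory for
general equations $-\Delta u=f(u)$ with $f(0)<0$. In \cite{FSc} this theory rests on
a rotating and sliding version of the moving plane method, together with unique
continuation. (I have not had access to the full text of \cite{CEG}, so I make no
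step-by-step comparison with it.)

\paragraph{What is new.}
The contribution of this note is the proofs.
\begin{itemize}
\item Section~\ref{s2} is a complete proof of Theorem~\ref{main}. It shows that a
single integral $b$ decides the problem: if $b$ is constant, then $u=1-\cos t$ in all
of $H$. This removes the Fourier expansion, all the other coefficients, the second
Liouville theorem with its energy estimate and iteration lemma, and the induction
over strips.
\item Section~\ref{s3} proves Theorem~\ref{all}, and contains the main new idea.
On large horizontal scales $b$ is close to $\pi u_t(\cdot,0)$, yet these two functions
have opposite signs. This forces the averages of $b$ to decay faster than every power
of the scale, so $b=0$. The argument replaces Liouville's theorem, which fails for
$n\ge3$ and was the obstacle in \cite{FS}. It needs no moving planes, compactness
arguments or elliptic regularity estimates.
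\item Section~\ref{s4}, which is independent of the others, gives a short proof of
the extensions in \cite{FS} to divergence-form operators and sources $g(t)$.
\end{itemize}

Identity \eqref{b} below and its combination with Liouville's theorem come from
\cite{FS}. Unique continuation from a line on which $u$ and $\nabla u$ vanish is used
in \cite{FSc}; for our equation it reduces to the analyticity of harmonic functions.
Rescaled test functions are a standard tool; see for instance \cite{MP}. No result of
these papers is assumed. The facts we quote are the analyticity of harmonic functions,
and the mean value inequality and maximum principle for subharmonic functions
\cite[Chapter 2]{GT}.

\section{Proof of Theorem \ref{main}}\label{s2}

Let $u$ solve \eqref{P}, in any dimension, and put
\[
v(x,t)=u(x,t)-(1-\cos t),\qquad b(x)=\int_0^{2\pi}v(x,t)\sin t\,dt .
\]
Then $\Delta v+v=0$ and $v(x,0)=0$, so
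\begin{equation}\label{b}
\Delta_x b=-\int_0^{2\pi}(v_{tt}+v)\sin t\,dt
=\Big[v\cos t-v_t\sin t\Big]_{t=0}^{t=2\pi}=u(x,2\pi)\ge0 .
\end{equation}

\begin{lemma}\label{key}
If $b$ is constant, then $v\equiv0$.
\end{lemma}

\begin{proof}
By \eqref{b}, $u$ vanishes on the hyperplane $\{t=2\pi\}$. So does $\nabla u$, because
$u\ge0$. Thus $v$ and $\nabla v$ vanish there. The second derivatives of $v$ vanish
there too: $v_{x_ix_j}$ and $v_{x_it}$ by differentiating along the hyperplane, and
$v_{tt}$ by the equation. Hence the function $w$ equal to $v$ on one side of the
hyperplane and to $0$ on the other is a $C^2$ solution of $\Delta w+w=0$ in $H$.
Then $e^yw(x,t)$ is harmonic in $H\times\R$, hence real analytic. It vanishes on an
open set, so $w\equiv0$. This applies to either side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The function $b$ is bounded, and by \eqref{b} it is subharmonic on $\R$ or $\R^2$.
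By Liouville's theorem\footnote{For $n=1$, a bounded convex function is constant.
For $n=2$ and $\varepsilon>0$, the maximum principle gives
$b(x)-\varepsilon\log|x|\le\max_{|z|=1}b(z)$ for $|x|\ge1$. Letting $\varepsilon\to0$
shows that $b$ attains its supremum over $\R^2$, so it is constant.}
it is constant. Apply Lemma~\ref{key}.
\end{proof}

\section{All dimensions, with no growth assumption}\label{s3}

We prove Theorem~\ref{all} by showing that $b\equiv0$. For
$\varphi\in C_c^\infty(\R^n)$ and $R\ge1$, set
\[
V_\varphi(t)=\int v(Rx,t)\varphi(x)\,dx,\qquad
P_\varphi=\int u_t(Rx,0)\varphi(x)\,dx,\qquad
B_\varphi=\int b(Rx)\varphi(x)\,dx,
\]
and $M_\varphi=\int_0^{2\pi}|V_\varphi(t)|\,dt$. These quantities depend on $R$.
The symbol $O(\cdot)$ refers to $R\to\infty$, with constants that may depend on
$\varphi$ and on the exponent. Note that $u_t(\cdot,0)\ge0$, because $u\ge0$ and
$u(\cdot,0)=0$.

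Integration by parts in $x$ gives
\[
V_\varphi''+V_\varphi=-R^{-2}V_{\Delta\varphi},\qquad
V_\varphi(0)=0,\qquad V_\varphi'(0)=P_\varphi .
\]
Hence
$V_\varphi(t)=P_\varphi\sin t-R^{-2}\int_0^t\sin(t-s)V_{\Delta\varphi}(s)\,ds$, and
\begin{equation}\label{A}
|V_\varphi(t)-P_\varphi\sin t|\le R^{-2}M_{\Delta\varphi}\qquad(0\le t\le2\pi).
\end{equation}
Since $B_\varphi=\int_0^{2\pi}V_\varphi(t)\sin t\,dt$, it follows that
\begin{equation}\label{B}
|B_\varphi-\pi P_\varphi|\le4R^{-2}M_{\Delta\varphi}.
\end{equation}

\paragraph{Step 1: $M_\varphi=O(1)$ for every $\varphi$.}
This is immediate if $u$ is bounded on strips. In general, let $\delta=1/(2\sqrt N)$
and define
\[
\eta(x)=\prod_{i=1}^n\cos^2(\delta x_i),\qquad \psi(x,t)=\eta(x)\sin^2(\delta t),
\qquad Q=\Big[-\frac{\pi}{2\delta},\frac{\pi}{2\delta}\Big]^n\times
\Big[0,\frac\pi\delta\Big].
\]
Each of the $N$ factors $\theta$ of $\psi$ satisfies
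$\theta''=2\delta^2-4\delta^2\theta$. As $4N\delta^2=1$, this gives
$\Delta\psi+\psi\ge2\delta^2\eta$. Both $\psi$ and $\nabla\psi$ vanish on
$\partial Q$, so
\[
2\delta^2\int_Qu\,\eta\le\int_Qu\,(\Delta\psi+\psi)=\int_Q(\Delta u+u)\,\psi
=\int_Q\psi .
\]
The box $[-1,1]^n\times[0,2\pi]$ lies in $Q$, and $\eta\ge\cos^{2n}\delta>0$ on it.
So the integral of $u$ over this box is at most a constant depending only on $N$.
The same bound holds for every horizontal translate of the box. Since $|v|\le u+2$,
covering by such translates gives
$\int_{|x|<\rho}\int_0^{2\pi}|v|\,dt\,dx\le C\rho^n$ for all $\rho\ge1$.
After rescaling, this yields $M_\varphi=O(1)$.

\paragraph{Step 2: $b\le0$.}
Take $\varphi\ge0$ radial with $\int\varphi=1$. Since $u\ge0$, we have
$V_\varphi(t)\ge\cos t-1$. At $t=2\pi-1/R$, inequality \eqref{A} and Step~1 give
\[
P_\varphi\sin(1/R)\le1-\cos(1/R)+R^{-2}M_{\Delta\varphi}=O(R^{-2}).
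\]
As $P_\varphi\ge0$, we get $P_\varphi\to0$, and then $B_\varphi\to0$ by \eqref{B}.
But $b$ is subharmonic, so $b(0)\le B_\varphi$ by the mean value inequality.
Hence $b(0)\le0$. Problem \eqref{P} is invariant under horizontal translations, so
$b\le0$ everywhere.

\paragraph{Step 3: $b\equiv0$.}
Suppose that, for some $k\ge0$, we have $M_\varphi=O(R^{-k})$ for every $\varphi$.
If $\varphi\ge0$, then $B_\varphi\le0\le P_\varphi$, so \eqref{B} gives
\[
P_\varphi=O(R^{-k-2}).
\]
This bound extends to every $\varphi$: choose $\chi\in C_c^\infty(\R^n)$ with
$\chi\ge|\varphi|$, and note that $|P_\varphi|\le P_\chi$. Now \eqref{A} gives
$M_\varphi=O(R^{-k-2})$ for every $\varphi$. Starting from Step~1, we conclude by
induction that $M_\varphi=O(R^{-k})$ for all $k$ and all $\varphi$.

Finally, take $\varphi\ge0$ with $\varphi=1$ on the unit ball. Since $b\le0$,
\[
\int_{|x|<R}|b|\,dx\le R^n|B_\varphi|\le R^nM_\varphi\longrightarrow0
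\qquad(R\to\infty).
\]
So $b\equiv0$, and Lemma~\ref{key} proves Theorem~\ref{all}.\qed

\section{Variable coefficients and sources}\label{s4}

In this section $n\in\{1,2\}$ and $L=\operatorname{div}_x(A(x)\nabla_x)$. As in
\cite{FS}, $A$ is a symmetric $n\times n$ matrix with entries in
$C^1(\R^n)\cap L^\infty(\R^n)$, positive definite at each point. Uniform ellipticity
is not assumed. Given $g\in C([0,\infty))$, put
\[
c=\int_0^{2\pi}g(t)\cos t\,dt,\qquad d=\int_0^{2\pi}g(t)\sin t\,dt,\qquad
U(t)=\int_{2\pi}^t\sin(t-s)\,g(s)\,ds .
\]
Then $U''+U=g$, $U(2\pi)=U'(2\pi)=0$, $U(0)=d$ and $U'(0)=-c$.

\begin{theorem}\label{gen}
Suppose $d\ge0$. Let $u\in C^2(\overline H)$ be nonnegative and bounded on strips,
with
\[
-Lu-u_{tt}=u-g(t)\ \text{ in }H,\qquad u(x,0)=0 .
\]
Then $d=0$, $c\le0$, and $u(x,t)=U(t)$ for $0\le t\le2\pi$. If $g$ is
$2\pi$-periodic, then $u$ is $2\pi$-periodic in $t$.
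\end{theorem}

For constant $g$ we have $U=(1-\cos t)\,g$, and we recover
\cite[Theorems 3.2 and 4.2]{FS}. With the extra hypothesis $c\ge0$ we get $c=0$ and
$U'(0)=0$, and we recover \cite[Theorems 4.6 and 4.7]{FS}, where $U$ is written as a
Fourier series. (The numbering is that of the arXiv version. We do not discuss
sources depending on $x$.) The coefficients of $L$ need not be analytic, so we use
analyticity in a frequency parameter in place of Lemma~\ref{key}.

\begin{proof}
We first recall the standard proof of Liouville's theorem for $L$: \emph{a bounded
$w\in C^2(\R^n)$ with $Lw\ge0$ is constant.} We may assume $w\ge0$. Let $\zeta$ equal
$1$ for $|x|\le R$, equal $2-\log|x|/\log R$ for $R\le|x|\le R^2$, and vanish
elsewhere. Testing with $w\zeta^2$ and using the Cauchy--Schwarz inequality gives
\[
\int\zeta^2A\nabla w\cdot\nabla w\le4\int w^2A\nabla\zeta\cdot\nabla\zeta
\le C\int|\nabla\zeta|^2 .
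\]
The right side tends to $0$ as $R\to\infty$, because $n\le2$. So $\nabla w=0$.

Now put $v=u-U$ and $S_\omega(x)=\int_0^{2\pi}v(x,t)\sin(\omega t)\,dt$, which is a
bounded function of $x$ for each real $\omega$. Since $Lv=-v_{tt}-v$, two
integrations by parts give
\[
LS_\omega=(\omega^2-1)S_\omega+\omega d+\omega\cos(2\pi\omega)\,u(x,2\pi)
-\sin(2\pi\omega)\,u_t(x,2\pi).
\]
For $\omega=1$ this reads $LS_1=d+u(x,2\pi)\ge0$. So $S_1$ is constant, $d=0$ and
$u(\cdot,2\pi)=0$. Since $u\ge0$, also $u_t(\cdot,2\pi)=0$. Thus
$LS_\omega=(\omega^2-1)S_\omega$ for all $\omega$.

For $\omega>1$ we obtain $L(S_\omega^2)\ge2(\omega^2-1)S_\omega^2\ge0$. So
$S_\omega^2$ is constant, and the same inequality forces $S_\omega=0$. For fixed $x$,
$S_\omega(x)$ is an entire function of $\omega$, so it vanishes for all $\omega$.
By uniqueness for the sine transform, $v=0$ for $0\le t\le2\pi$.

Finally, $-c=U'(0)=u_t(x,0)\ge0$. If $g$ is $2\pi$-periodic, then $u(x,t+2\pi)$
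satisfies the same hypotheses as $u$, and periodicity follows by induction.
\end{proof}

\end{document}
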